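\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Godeaux surfaces with torsion]{On the derived categories of numerical Godeaux surfaces with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every numerical Godeaux surface with ample canonical class and torsion group $\ZZ/3$, $\ZZ/4$ or $\ZZ/5$ carries an exceptional sequence of $11$ line bundles, and that so does the general one with torsion group $\ZZ/2$. The length $11$ is maximal, and the orthogonal to the sequence is a nonzero category with vanishing Hochschild homology. The proof rests on restrictions on the configuration of elliptic curves of degree $1$ in the root system of type $E_8$. It needs no computer calculations.
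\end{abstract}

\maketitle

\section{Introduction}

A numerical Godeaux surface is a minimal complex surface $X$ of general type with $p_g=q=0$ and $K_X^2=1$. The torsion subgroup of $\Pic(X)$ is cyclic of order $n\le5$, see \cite{Miy}, \cite{Reid78}. For each $n\ge2$ the moduli space is irreducible of dimension $8$. This is due to Reid \cite{Reid78} for $n\ge3$ and to Dias and Rito \cite{DR} for $n=2$.

B\"ohning, Graf von Bothmer and Sosna \cite[Thm.\ 8.2]{BBS} found an exceptional sequence of $11$ line bundles on one of these surfaces, the $\ZZ/5$-quotient of the Fermat quintic. They noted that it persists on nearby surfaces. With Katzarkov they treated the Barlow surface, where $n=1$, and its small deformations \cite{BBKS}. Both proofs use computer calculations with explicit curves on a very symmetric surface.

Non-full sequences of maximal length have also been found on other surfaces, see for example \cite{AO}, \cite{GS}, \cite{Lee}, \cite{Krah}, and Vial \cite{Vial} determined when such sequences exist numerically. For Godeaux surfaces, to our knowledge, no example was known with $n=2,3,4$, and for $n=5$ only an unspecified open subset of the moduli space was covered. Our main result is the following.
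\smallskip

\noindent\textbf{Theorem \ref{tMain}.}
\textit{Let $X$ be a numerical Godeaux surface with torsion group $\ZZ/n$. Assume that either
\begin{itemize}
\item[(1)] $n\ge3$ and $K_X$ is ample, or
\item[(2)] $n=2$ and $X$ is general in its moduli space.
\end{itemize}
Then $\Db(X)=\langle\mathcal A,\mathcal L_1,\dots,\mathcal L_{11}\rangle$ for an exceptional sequence of line bundles $\mathcal L_i$ and a category $\mathcal A\ne0$ with $\mathrm{HH}_\bullet(\mathcal A)=0$.}
\smallskip

Part (1) covers every surface in Reid's three families whose canonical model is smooth. In particular it covers every free $\ZZ/5$-quotient of a smooth quintic. We have $\mathrm K_0(\mathcal A)\simeq\ZZ/n$ whenever Bloch's conjecture holds for $X$. That conjecture is a theorem of Voisin \cite{Voi} for $n=5$, and a proof in general is announced in \cite{OAI}; we do not use it.

One would like to have (1) for all $n$. We do not prove this for $n\le2$, where our method has too few torsion classes at its disposal. Nor do we treat surfaces with $(-2)$-curves, apart from one example.

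Two ideas are taken from \cite{BBS}: to build the sequence from roots of $E_8$, and to remove sections by twisting with torsion. What is new is that the effective curves need not be listed.

The paper is organized as follows. Section \ref{sPic} fixes notation. In Section \ref{sCurves} we restrict the way in which elliptic curves of degree $1$ can meet. Section \ref{sE8} gives a numerically exceptional sequence that involves only five classes of degree $2$. In Sections \ref{sTorsion} and \ref{sFrame} we lift one of its translates under the Weyl group to an exceptional sequence, provided $X$ has no pencil of genus $2$. Such pencils are the subject of Section \ref{sPencil}, which also contains an explicit surface with $n=2$. Section \ref{sMain} concludes the proof.

\section{The Picard group and K-theory}\label{sPic}

Let $X$ be a numerical Godeaux surface, $K=K_X$, and $T=\Pic(X)_{\rm tors}\simeq\ZZ/n$ with generator $\tau$. We write line bundles additively, with $\sim$ for linear and $\equiv$ for numerical equivalence. The \emph{degree} of $D$ is $K\cdot D$. A numerical class contains $n$ line bundles, its \emph{lifts}.

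We have $h^0(2K+\sigma)=2$ for all $\sigma\in T$. For $\sigma\neq0$ the system $|K+\sigma|$ consists of a single curve $C_\sigma$, see \cite{Reid78}.

The lattice of numerical classes is $\ZZ K\oplus(-E_8)$. Denoting the positive definite form on $E_8$ by $(\,,)$, we have
\[
(dK+w)\cdot(d'K+w')=dd'-(w,w'),\qquad \chi(dK+w)=1+\tfrac12\bigl(d(d-1)-(w,w)\bigr).
\]
A line bundle $L$ with $\chi(L)=0$ is \emph{acyclic}, that is, has no cohomology, if and only if neither $L$ nor $K-L$ is effective.

A \emph{frame} is an orthonormal basis $e_0,\dots,e_7$ in which the roots of $E_8$ are the $\pm e_i\pm e_j$ and the $\frac12\sum\pm e_i$ with an even number of minus signs. The Weyl group is transitive on the $240$ roots, on ordered pairs of orthogonal roots, and on vectors of norm $4$.

\begin{prop}\label{pK}
Let $\mathcal A$ be the right orthogonal to an exceptional sequence of length $11$ on $X$. Then $\mathrm{HH}_\bullet(\mathcal A)=0$ and $\mathrm K_0(\mathcal A)\simeq T\oplus A_0(X)$, where $A_0(X)$ is the Chow group of zero-cycles of degree $0$.
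\end{prop}

\begin{proof}
Hochschild homology is additive \cite{Kuz} and has dimension $11$ for $X$. The quotient of $\mathrm K_0(X)$ by the radical of the Euler form is free of rank $11$. The sequence has a unimodular Gram matrix, so it gives a basis of this quotient. Hence $\mathrm K_0(\mathcal A)$ is isomorphic to the radical. By \cite[Ex.\ 15.3.6]{Ful} the radical is an extension of $T$ by $A_0(X)$. It splits because $A_0(X)$ is divisible.
\end{proof}

\section{The effective divisors of degree $1$ and $2$}\label{sCurves}

\emph{In Sections \ref{sCurves} to \ref{sFrame} we assume that $K$ is ample and $n\ge3$.}

An effective divisor of degree $1$ is integral. By adjunction and the index theorem it is one of the $C_\sigma$, or it has square $-1$ or $-3$. In particular it does not move.

\begin{lem}\label{lTwo}
Let $(u,u)=4$. The class $2K+u$ has a lift which is not effective. If the class is nef, it has at most two effective lifts.
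\end{lem}

\begin{proof}
Let $D_1,D_2,D_3$ be effective divisors in three different lifts. Suppose two of them share a component $L$. The two residual curves are distinct and numerically equivalent, so they are of the form $C_\sigma$. Then $L\equiv K+u$ and $(K+L)\cdot L=-2$. Thus the class is not nef, and its lift $K+L$ is not effective, because $p_g=0$.

Otherwise the $D_i$ are pairwise disjoint. They are reduced and connected, having degree $2$ and square $0$. The pencil spanned by $nD_1$ and $nD_2$ gives a fibration over $\PP^1$ with connected fibres. By Zariski's lemma $mD_1,mD_2,mD_3$ are fibres for some $m$, and $m\ge2$ as $D_1\not\sim D_2$. A principal divisor supported in fibres is pulled back from $\PP^1$. So $D_1-D_3$ and $D_2-D_3$ generate a subgroup $(\ZZ/m)^2$ of the cyclic group $T$, a contradiction.
\end{proof}

\begin{definition}
An \emph{elliptic curve} is an effective divisor $E\equiv K+v$ with $v$ a root. It has arithmetic genus $1$, may be singular, and is determined by $v$. Let $S$ be the set of roots which occur. We identify elliptic curves with their roots. Thus $E\cdot E'=1-(v,v')$, and \emph{orthogonal} curves are those with $E\cdot E'=1$. The \emph{link} of $E$ is the set of elliptic curves disjoint from $E$. We call $E$ \emph{split} if $T\to\Pic(E)$ is not injective.
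\end{definition}

If $E$ is not split, two numerically equivalent line bundles with the same restriction to $E$ are isomorphic. We use this repeatedly.

The bundle $(K+E)|_E$ is trivial. As $p_g=q=0$, the system $|K+E|$ consists of one divisor $B_E$, which is disjoint from $E$. We define a smooth point $p_E\in E$ by $K|_E=\ko_E(p_E)$. Note also that for a root $w$, a lift of $K+w$ is acyclic unless it is effective.

\begin{lem}\label{lClosure}
Let $E$ be an elliptic curve, $w$ a root, and $M$ a lift of $K+w$ with $M|_E$ trivial. Then $M$ or $K+E-M$ is effective.
\end{lem}

\begin{proof}
The class of $M-E$ is a root. If the claim failed, $M$ and $M-E$ would be acyclic. But $M|_E=\ko_E$ is not.
\end{proof}

The curves $C_\tau$ and $C_{-\tau}$ meet in a single point $P$.

\begin{lem}\label{lSplit}
\begin{itemize}
\item[(1)] An elliptic curve is split if and only if it contains $P$.
\item[(2)] If all of $T$ is trivial on $E$, the link of $E$ is empty. For $n=3,5$ this applies to every split curve.
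\item[(3)] Two split curves have intersection number at least $2$. There are at most three split curves.
\item[(4)] If the sum of three elliptic curves lies in $|3K|$, one of them is split.
\item[(5)] Let $E,E^*$ be elliptic curves. If $n\ge4$ and $E+E^*\sim2K$, both are split and have empty links. If $n=4$ and $E+E^*\sim2K+2\tau$, both are split.
\end{itemize}
\end{lem}

\begin{proof}
The curves $C_\sigma$ and $C_{\sigma'}$ meet $E$ in the same point exactly when $(\sigma-\sigma')|_E$ is trivial. Every nonzero subgroup of $T$ contains $2\tau$, which gives (1).

(2) If $M$ were in the link, Lemma \ref{lClosure} would make both $K+E-M+\tau$ and $K+E-M-\tau$ effective. These would be two elliptic curves with the same root.

(3) Split curves $E,E'$ meet at $P$. Suppose $E\cdot E'=1$ and put $D=E+E'$. Then $E'|_E=\ko_E(P)=(K\pm\tau)|_E$, so $D\pm\tau$ is trivial on $E$. Since $E'\pm\tau$ is acyclic, $D\pm\tau$ is effective. As $D$ is nef, this contradicts Lemma \ref{lTwo}. Finally, at most three roots can have pairwise negative products.

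(4) We have $3K|_{C_\tau}=\omega_{C_\tau}(P)$, so $P$ is a base point of $|3K|$, as in \cite{Miy}.

(5) For $n\ge4$ the pencil $|2K|$ is spanned by $C_\tau+C_{-\tau}$ and $C_{2\tau}+C_{-2\tau}$. By ampleness each component of a member contains a base point. So a generator of $T$ is trivial on it, and (2) applies. For $n=4$ the pencil $|2K+2\tau|$ is spanned by $2C_\tau$ and $2C_{-\tau}$, and its only base point is $P$.
\end{proof}

A \emph{genus $2$ pencil} is a line bundle of degree $2$ and square $0$ with $h^0\ge2$. It has no fixed part, so it defines a fibration of genus $2$. \emph{For the rest of this section we assume that $X$ has no genus $2$ pencil.}

\begin{prop}\label{pCommon}
Let $E_1,E_2$ be disjoint elliptic curves. The elliptic curves disjoint from both satisfy one of the following.
\begin{itemize}
\item[(a)] They are pairwise disjoint, and there are at most two of them.
\item[(b)] There are exactly three, they are pairwise orthogonal, and their sum lies in $|K+E_1+E_2|$. We then call them a \emph{triangle}.
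\end{itemize}
In particular, no five elliptic curves are pairwise disjoint.
\end{prop}

\begin{proof}
Put $B_i=B_{E_i}$. A common component $\Gamma$ of $B_1$ and $B_2$ would have degree $1$ and miss $E_1$ and $E_2$, so $\Gamma^2<0$. The bundle $K+E_1+E_2-\Gamma$ would have degree $2$ and two independent sections, hence no fixed part. Its square $1+\Gamma^2$ would then be $0$, giving a genus $2$ pencil. So $B_1\cap B_2$ has at most $B_1\cdot B_2=3$ points.

Let $G\neq G'$ be disjoint from $E_1$ and $E_2$. Their roots have product $2$ with the sum of the roots of $E_1$ and $E_2$, a vector of norm $6$. The Cauchy--Schwarz inequality gives $G\cdot G'\le1$. Since $B_i|_G=K|_G$, we have $p_G\in B_1\cap B_2$. If $p_G=p_{G'}$, then $D=G+G'$ is trivial on $G$ and on $G'$, hence on $D$, and $h^0(D)=2$. This is excluded, so there are at most three such curves.

Suppose $G\cdot G'=1$. Lemma \ref{lClosure} applies to $E_1$ and $G''=K+E_1+E_2-G-G'$. If $K+E_1-G''=G+G'-E_2$ were effective, $G+G'$ would be a genus $2$ pencil. So $G''$ is effective, and we are in case (b).

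It remains to exclude five pairwise disjoint curves $E_1,\dots,E_5$. The bundle $M=K+\sum E_i$ would have $h^0(M)=5$ and $M^2=K\cdot M=6$. Its base locus lies in the finite set $B_1\cap B_2$. It is not composed with a pencil, since $M\equiv aH$ with $a\ge4$ is incompatible with $M^2=6$. So the image of $X$ in $\PP^4$ is a surface of degree at least $3$. A general $\Gamma\in|M|$ is therefore smooth, even at the base points, and it has genus $7$.

Now $M|_\Gamma$ has degree $6$ and four sections. By Clifford's theorem it is three times a $g^1_2$. Hence $|M|$ maps $X$ with degree $2$ onto a cubic surface in $\PP^4$, which is ruled by lines. The lines give a moving curve $F$ with $M\cdot F=2$. Then $2\le K\cdot F\le M\cdot F$, and $F^2=0$ by the index theorem. So $F$ is a genus $2$ pencil, a contradiction.
\end{proof}

\begin{lem}\label{lLink}
Let $E$ be a non-split elliptic curve with root $v$, and let the $w_i$ be roots in its link.
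\begin{itemize}
\item[(1)] If $w_1+w_2=w_3+w_4$, then $\{w_1,w_2\}=\{w_3,w_4\}$.
\item[(2)] If $w_1,w_2,w_3$ are pairwise orthogonal and $w=2v-w_1-w_2-w_3$, then $w$ or $v-w$ is in the link. Here $(w,w_i)=0$ and $(v-w,w_i)=1$.
\item[(3)] If $X$ contains no triangle, the link has at most six elements.
\end{itemize}
\end{lem}

\begin{proof}
Let $M_i$ be the curve of $w_i$.

(1) If $(w_1,w_2)\ge1$, the sum determines the two roots. In the other cases note that $M_1+M_2\sim M_3+M_4$, as both sides are trivial on $E$. If $(w_1,w_2)=0$, the two divisors coincide because there is no genus $2$ pencil. If $(w_1,w_2)=-1$, then $w_1+w_2=v$ and both divisors equal $B_E$.

(2) Apply Lemma \ref{lClosure} to $2(K+E)-M_1-M_2-M_3$.

(3) By Proposition \ref{pCommon}, being equal or disjoint is an equivalence relation on the link, with classes of at most three elements. Suppose there are at least three classes. If two roots of the link had product $-1$, their sum would be $v$, and any other would be equivalent to one of them. So different classes are orthogonal, and by Bessel's inequality there are at most four.

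Take $w_1,w_2,w_3$ in different classes. Then $v-w$ in (2) is not in the link, so $w$ is. If $w_1'\ne w_1$ were equivalent to $w_1$, we would get a relation $w+w_1=w'+w_1'$, contradicting (1). So each class has one element.
\end{proof}

\section{The $E_8$-symmetry}\label{sE8}

Given a frame, put $e=e_1+\dots+e_5$ and
\begin{gather*}
z_0=-e_0,\qquad z_{2+i}=e_i\quad(1\le i\le5),\qquad z_{10}=e_0,\\
z_1=\tfrac12(-e_0+e-e_6-e_7),\qquad z_2=\tfrac12(-e_0+e+e_6+e_7),\\
z_8=\tfrac12(e_0+e-e_6+e_7),\qquad z_9=\tfrac12(e_0+e+e_6-e_7).
\end{gather*}
For $a<b$ the difference $z_b-z_a$ is a root, except for the five \emph{long} pairs
\[
(0,8),\ (0,9),\ (0,10),\ (1,10),\ (2,10),
\]
where it has norm $4$. The long pairs form a tree.

We divide the indices into the \emph{blocks} $\{0\}$, $\{1,2\}$, $\{3,\dots,7\}$, $\{8,9\}$, $\{10\}$. The indices $3,\dots,7$ are \emph{inner} and the others \emph{outer}. Let $Z_a$ be a lift of $z_a-z_0$. For $a<b$ put
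\[
D_{ab}=2K+Z_b-Z_a\ \text{ if $(a,b)$ is long},\qquad D_{ab}=K+Z_b-Z_a\ \text{ otherwise}.
\]

For $a\ne b$ in the same block we draw an \emph{arc} $a\to b$ if $z_b-z_a\in S$, and denote the curve by $G_{ab}$. The arc is \emph{active} if $G_{ab}\sim K+Z_b-Z_a$. Two elliptic curves with sum in $|2K|$ form a \emph{tight pair}. If $G_{ab},G_{ba}$ is a tight pair, the two arcs are active simultaneously. Otherwise at most one of them is active.

\begin{prop}\label{pCriterion}
Suppose that $D_{ab}$ is not effective whenever $a<b$ lie in different blocks, and that the active arcs contain no directed cycle. Then, after renumbering within the blocks,
\[
(Z_3,\dots,Z_7,\ Z_0-K,\ Z_8,\ Z_9,\ Z_1-K,\ Z_2-K,\ Z_{10})
\]
is an exceptional sequence.
\end{prop}

\begin{proof}
Renumbering within blocks preserves the set of long pairs. We arrange that every active arc decreases the index. Then no $D_{ab}$ is effective. Moreover $\chi(D_{ab})=0$, and $K-D_{ab}$ is nontrivial of degree at most $0$. So all $D_{ab}$ are acyclic. Any member of the sequence minus a later one is some $D_{ab}$ or $K-D_{ab}$.
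\end{proof}

We call a frame \emph{good} if lifts $Z_a$ as in Proposition \ref{pCriterion} exist.

\section{The choice of the torsion}\label{sTorsion}

The next result deals with the inner block, whatever arcs it contains.

\begin{prop}\label{pLists}
For each inner index let a nonempty list of lifts be given. Assume that at least four of the five lists have $n-1$ or more elements. Then one can choose a lift from each list so that no directed cycle in the inner block is active.
\end{prop}

\begin{proof}
Call two indices \emph{adjacent} if an arc joins them, and \emph{doubly adjacent} if there are arcs both ways. Curves of arcs with a common head or a common tail are disjoint. So if $a\to b$, $b\to c$, $a\to c$ are arcs and $G_{ac}$ is not split, restriction to $G_{ac}$ gives
\begin{equation}\label{eTrans}
G_{ab}+G_{bc}\sim K+G_{ac}.
\end{equation}
If $G_{ac}$ is split, Lemma \ref{lSplit}(2) shows that $n=4$ and that \eqref{eTrans} holds modulo $2\tau$. We claim:
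\begin{itemize}
\item[$(*)$] if $b$ is doubly adjacent to $a$ and to $c$, then $a$ and $c$ are not adjacent.
\end{itemize}
Indeed, suppose $a\to c$. Besides \eqref{eTrans} we have $G_{ba}+G_{ac}\sim K+G_{bc}$ and $G_{ac}+G_{cb}\sim K+G_{ab}$, modulo $2\tau$ if $n=4$. For $n=3,5$ none of these curves is split, yet the three relations add up to $G_{ba}+G_{ac}+G_{cb}\sim3K$. This contradicts Lemma \ref{lSplit}(4). For $n=4$ they show that $G_{ab}+G_{ba}$ and $G_{bc}+G_{cb}$ equal $2K$ modulo $2\tau$. Then the disjoint curves $G_{ab}$ and $G_{cb}$ are split, by Lemma \ref{lSplit}(5). This is impossible, and $(*)$ follows.

Suppose that $J$ is a minimal set of inner indices for which no choice exists. For $b\in J$ make a choice on $J\setminus\{b\}$. Each lift in the list of $b$ must activate an arc into $b$ and an arc out of $b$, and each arc is activated by only one lift. Hence, within $J$, the in-degree and the out-degree of $b$ are at least the size of its list.
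\smallskip

\emph{The case $n\ge4$.} All indices of $J$ but at most one have in- and out-degree at least $3$. Such an index $b$ is doubly adjacent to two indices $a,c$, which are not adjacent. One of them, say $a$, also has both degrees at least $3$. So $a$ is doubly adjacent to $b$ and to the two remaining indices. By $(*)$ these two are not adjacent to $b$. Then $b$ has only two neighbours, a contradiction.
\smallskip

\emph{The case $n=3$.} No curve $G_{ab}$ with $a,b\in J$ is split. Otherwise its link would be empty, so $a$ would have out-degree $1$ and $b$ in-degree $1$. By Lemma \ref{lSplit}(4), no $3$-cycle in $J$ can be active.

Call an edge $\{a,b\}$ tight if $G_{ab},G_{ba}$ is a tight pair. All members of $|2K|$ other than $C_\tau+C_{-\tau}$ cut the same divisor of degree $2$ on $C_\tau$. So every curve of a tight pair meets $C_\tau$ in one of at most two fixed points. The same holds for $C_{-\tau}$. Hence no index lies on three tight edges.

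Suppose $a,b,c,d$ is a path of tight edges. Then $G_{ab}$ and $G_{cd}$ are both disjoint from $G_{cb}$, so they meet each other on $C_\tau$ and on $C_{-\tau}$. As $G_{ab}\cdot G_{cd}=1$, they pass through $P$, which is impossible. Together with $(*)$, this shows that the tight edges form disjoint paths with at most two edges each.

Next we choose $o\in J$ with two properties:
\begin{itemize}
\item[(i)] at most one tight edge lies outside the tight component of $o$;
\item[(ii)] the adjacency graph on $J\setminus\{o\}$ is not a $4$-cycle without tight edges.
\end{itemize}
If there are two or more tight edges, or if $|J|\le4$, take an end of a longest tight path (any index if there is no tight edge). If $|J|=5$ and there is one tight edge, take $o$ off this edge. If $|J|=5$ and there is none, some $o$ works, for otherwise $J$ would have $5\cdot4/3$ edges.

Add to the tight edges either all arcs into $o$ or all arcs out of $o$. By $(*)$, the only undirected cycle this can create is the one formed by $o$ and the edge in (i), and this cannot happen for both options. So one option gives a forest. Choose the lifts successively along each tree, starting at the short list if the tree contains it, so that all arcs of the forest are inactive. Each step excludes only one lift.

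An active cycle now avoids $o$ and the tight edges, and its length is neither $2$ nor $3$. So it is a $4$-cycle on $J\setminus\{o\}$. By (ii) it has a chord. By \eqref{eTrans} the chord is active, and this yields an active $3$-cycle. So no cycle is active, contrary to the choice of $J$.
\end{proof}

\section{The choice of the frame}\label{sFrame}

\emph{In this section $X$ has no genus $2$ pencil.} We show that a good frame exists.

\begin{prop}\label{pSparse}
If no two non-split elliptic curves are orthogonal, there is a good frame.
\end{prop}

\begin{proof}
We first bound the number of non-split curves. Fix the root $v_0$ of one of them. Represent the other roots, up to sign, by roots having product $1$ with $v_0$. If two representatives have product $-1$, their sum is $v_0$, and a third would be orthogonal to one of them. Then there are at most $6$ non-split curves. Otherwise the non-split curves form two sets of pairwise disjoint curves, so there are at most $8$. Hence $|S|\le11$ by Lemma \ref{lSplit}(3).

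Among the differences $z_b-z_a$ with $a<b$, there are $10$ roots with both indices outer and $30$ with exactly one index outer. Let $\alpha$ and $\beta$ count those in $S$. The average of $\alpha+\beta/3$ over the Weyl group is $20|S|/240<1$. So some frame has $\alpha=0$ and $\beta\le2$.

By Lemma \ref{lTwo} we can choose the outer $Z_a$ along the tree of long pairs so that no long $D_{ab}$ is effective. This excludes at most two lifts in total for the inner indices, and Proposition \ref{pLists} applies.
\end{proof}

Now let $E,E'$ be orthogonal non-split elliptic curves. Take a frame in which their roots are $v=e_0+e_7$ and $v'=e_0-e_7$. We call $1,\dots,6$ the \emph{directions}. The curves disjoint from both $E$ and $E'$ have roots $e_0\pm e_i$, and we call them \emph{vertical}. Let $\nu_i\le2$ be their number in direction $i$. A direction $d$ is \emph{obstructed} if $\pm(e_7+e_d)$ or $\pm(e_7-e_d)$ is a tight pair.

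For $\varepsilon\in\{\pm1\}^6$ consider the \emph{spinor root}
\[
s(\varepsilon)=\tfrac12\bigl(e_0+\varepsilon_1e_1+\dots+\varepsilon_6e_6+\varepsilon_1\cdots\varepsilon_6\,e_7\bigr).
\]
We call $\varepsilon$ even or odd according to its number of minus signs. If $s(\varepsilon)\in S$, it lies in the link of $E$ for even $\varepsilon$, and in the link of $E'$ for odd $\varepsilon$.

A \emph{vertex} is a pair $\{s(\varepsilon),s(-\varepsilon)\}$. Its two roots add up to $v$ or $v'$. It is \emph{double} if both are in $S$. By Lemma \ref{lLink}(1) there is at most one double vertex of each parity.

Fix a direction $d$. A \emph{cell} is the union of two vertices exchanged by changing $\varepsilon_d$. There are $16$ cells. Changing $\varepsilon_i$ for $i\ne d$ takes a cell $c$ to a cell $c^i$. With $x_+=\max(x,0)$, put
\[
\wt(c)=|c\cap S|,\qquad \xi(c)=\sum_{i\ne d}\bigl(\nu_i+\wt(c^i)-1\bigr)_+,\qquad\kappa=\sum_c\bigl(\wt(c)-1\bigr)_+ .
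\]
If $S$ contains $W$ spinor roots, there are $16-W+\kappa$ cells of weight $0$.

\begin{definition}
The pair $(d,c)$ is \emph{admissible} if $d$ is not obstructed, $\xi(c)\le1$, and one of the following holds: $\wt(c)=0$; or $\nu_d=0$ and $c$ has no double vertex.
\end{definition}

\begin{prop}\label{pAdmissible}
If there is an admissible pair, there is a good frame.
\end{prop}

\begin{proof}
Permute $e_1,\dots,e_6$ and change an even number of their signs, so that $d=6$ and $c$ is given by $\varepsilon_1=\dots=\varepsilon_5$. The vertices of $c$ are then $\{z_1-z_0,\,z_{10}-z_8\}$ and $\{z_2-z_0,\,z_{10}-z_9\}$. Moreover
\[
z_8-z_1=v,\quad z_9-z_2=v',\quad z_9-z_1=e_0+e_6,\quad z_8-z_2=e_0-e_6.
\]
The six roots joining the inner index $2+i$ to the outer ones are $e_0\pm e_i$ and the roots of $c^i$. So once the outer lifts are fixed, at most $\nu_i+\wt(c^i)$ lifts are excluded for $Z_{2+i}$. Since $\xi(c)\le1$, Proposition \ref{pLists} applies. The blocks $\{1,2\}$ and $\{8,9\}$ have no active cycle because $d$ is not obstructed. It remains to choose the outer lifts.

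Put $Z_0=0$. By Lemma \ref{lTwo}, choose $Z_{10}$ so that $\Delta=D_{0,10}\equiv E+E'$ is not effective. Then $\Delta$ and $\Delta-E$ are acyclic, so $\Delta|_E$ is nontrivial. So is $\Delta|_{E'}$.

Choosing $Z_1$ and $Z_8$ amounts to choosing two lifts $U=D_{01}+E$ and $A=D_{08}$ of one numerical class, which has intersection $0$ with $E$. We have
\[
D_{18}=E+A-U,\qquad D_{1,10}=\Delta+K+E-U,\qquad D_{8,10}=\Delta+K-A.
\]
Let $\mathcal Q$ be the set of lifts $L$ of this class for which $L-E$ or $\Delta+K-L$ is effective. Then $|\mathcal Q|\le1$, and $\mathcal Q=\emptyset$ if $\wt(c)=0$. An effective divisor having intersection $0$ with $E$ contains $E$ or is trivial on it. Hence $D_{01},D_{08},D_{1,10},D_{8,10}$ are not effective if
\[
U\in\Lambda_1=\{L\notin\mathcal Q: L|_E\not\simeq\Delta|_E\},\qquad A\in\Lambda_8=\{L\notin\mathcal Q:L|_E\not\simeq\ko_E\}.
\]
Also $D_{18}$ is not effective if $U\ne A$.

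As $E$ is not split, both lists have at least $n-1-|\mathcal Q|\ge1$ elements. As $\Delta|_E$ is nontrivial, either $\Lambda_1\ne\Lambda_8$, or both have $n-|\mathcal Q|\ge2$ elements. So we can choose $U\neq A$. The same applies to $Z_2$, $Z_9$ and $E'$. This finishes the proof if $\nu_6=0$.

If $\nu_6>0$, then $\wt(c)=0$ and all four lists have at least two elements. We must meet at most one condition on each edge of the cycle $1,9,2,8$. If $\Lambda_1\ne\Lambda_8$, start with a lift lying in only one of them, and go around the cycle so as to end at the other. Then $U\ne A$ holds automatically. If $\Lambda_1=\Lambda_8$, these lists have at least three elements, and we choose $A$ last.
\end{proof}

\begin{prop}\label{pExists}
If there are two orthogonal non-split elliptic curves, then $E$ and $E'$ can be chosen so that an admissible pair exists.
\end{prop}

\begin{proof}
An obstructed direction gives a curve of a tight pair in each of the links of $E$ and $E'$. By Lemma \ref{lSplit} this can happen only for $n=3$, and then no vertical curve is split.
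\smallskip

\emph{Case 1: $X$ contains a triangle.} By Lemma \ref{lSplit}(3), two of its curves are non-split. Take them as $E,E'$. The two disjoint curves defining the triangle are vertical, say $e_0+e_1$ and $e_0+e_2$. The third curve of the triangle is $e_1+e_2$. By Proposition \ref{pCommon}, $\nu_i=0$ for $i\ge3$. By Lemma \ref{lLink}(1), $\nu_1$ and $\nu_2$ are not both $2$. Assume $\nu_1=1$ and take $d=2$.

If $d$ were obstructed, one of $e_2\pm e_7$ would be in $S$. The relation
\[
(e_2\pm e_7)+(e_0+e_1)=(e_0\pm e_7)+(e_1+e_2)
\]
in the link of $e_0+e_2$ would then contradict Lemma \ref{lLink}(1).

Write $\varepsilon=(\varepsilon_1,\varepsilon_2,y)$. A spinor curve has \emph{type A} if it is disjoint from a vertical curve, and \emph{type B} otherwise. By Proposition \ref{pCommon} it cannot be disjoint from vertical curves in both directions. So the possible $(\varepsilon_1,\varepsilon_2)$ are as follows.
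\[
\begin{array}{c|c|c}
 &\text{type A}&\text{type B}\\\hline
\nu_2=1&(+,-),\ (-,+)&(-,-)\\
\nu_2=2&(-,+),\ (-,-)&\text{none}
\end{array}
\]
We prove three facts about the link of $E$. They hold equally for $E'$.

(a) \emph{For each pattern $(\varepsilon_1,\varepsilon_2)$ of type A, there is either no curve or exactly one pair $s(\varepsilon_1,\varepsilon_2,\pm y)$.} Such a curve $M$ is disjoint from a vertical curve $V$ and orthogonal to a vertical curve $V^*$ of the other direction. By Proposition \ref{pCommon} for $E$ and $V$, the curves $M,V^*$ belong to a triangle. Its third root is obtained from that of $M$ by changing $y$ to $-y$, and no further curve is disjoint from $E$ and $V$.

(b) \emph{The curves of type B are pairwise disjoint, so there are at most three.} If two meet, they are $s(-,-,\pm y)$ and are orthogonal. Apply Lemma \ref{lLink}(2) to them together with $e_0+e_1$, and then with $e_0+e_2$. Since $e_0-e_2$ and $e_0-e_1$ are not in $S$, both $e_7+e_2$ and $e_7+e_1$ are in the link. The relation $(e_7+e_2)+(e_0+e_1)=(e_7+e_1)+(e_0+e_2)$ contradicts Lemma \ref{lLink}(1).

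(c) \emph{If there are three curves $M_1,M_2,M_3$ of type B, there is none of type A.} Let $M,V^*$ be as in (a). By Proposition \ref{pCommon} for $E$ and $M_i$, the curve $M$ meets $M_i$. Their roots do not add up to $v$, so $M,V^*,M_i$ are pairwise orthogonal. Let $w_i$ be the root attached to this triple by Lemma \ref{lLink}(2). A curve with root $v-w_i$ would be vertical and disjoint from $M_i$. So $w_i$ is in the link. The relation $w_1+M_1=w_2+M_2$ between roots contradicts Lemma \ref{lLink}(1).

Label the cells by $\varepsilon_1y\in\{\pm1\}^4$. Then $c^1=-c$, and $c^3,\dots,c^6$ are the neighbours of $c$ in the $4$-cube. Let $a$ and $b$ be the numbers of curves of types A and B in both links together. Let $u$ count the curves of type B whose cell has no curve of type A. By (a), the cells with a curve of type A come in opposite pairs. Therefore
\begin{equation}\label{eSum}
\sum_{\wt(c)=0}\xi(c)\le u+4\kappa .
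\end{equation}
It suffices to show that the left side is less than $2(16-a-b+\kappa)$.

If $\nu_2=2$, then $b=u=0$ and $a\le8$. By parity each cell has weight at most $2$, so $\kappa\le4$. The inequality follows.

Let $\nu_2=1$. Two curves of type A from one link cannot share a cell, since by (a) this would give two double vertices of the same parity. So by parity each cell has at most one curve of each type, and $u+\kappa=b$. By (a), (b) and (c), each link contributes at most $16$ to $2a+4b$. Hence
\[
2(16-a-b+\kappa)-(u+4\kappa)=32-2a-4b+u\ge0,
\]
with equality only if $a=8$, $b=\kappa=4$ and $u=0$. In that case consider a cell of weight $2$. It contains a curve of type A from one link. The other link has curves of type A in two opposite cells of the other parity, and one of these is a neighbour of our cell in the cube. So \eqref{eSum} is strict, and we are done.
\smallskip

If $X$ contains no triangle, take any $E,E'$. Both links have at most six elements by Lemma \ref{lLink}(3). By Proposition \ref{pCommon}, all vertical curves have the same direction.
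\smallskip

\emph{Case 2: there is no triangle, and $\nu_d=2$ for some $d$.} Let $V^\pm$ be the curves $e_0\pm e_d$. Suppose $d$ is obstructed. After exchanging $E$ and $E'$ if necessary, there is a curve $G$ with root $e_d+e_7$. Restriction to $V^+$ and to $E$ gives $G+E'\sim K+V^+$ and $G+V^-\sim K+E$. So $E+E'\sim V^++V^-$ is a genus $2$ pencil. Thus $d$ is not obstructed.

Each link has at most four spinor curves and at most one double vertex, so $\kappa\le5$. There are at least $8+\kappa$ cells of weight $0$, and $\sum_c\xi(c)=5\kappa<2(8+\kappa)$. So one of these cells has $\xi(c)\le1$.
\smallskip

\emph{Case 3: there is no triangle and at most one vertical curve.} Call a direction $d$ \emph{free} if it is unobstructed and $\nu_d=0$. Let $r$ be the number of free directions. Obstructed directions give pairwise disjoint curves in the link of $E$, so there are at most three, and $r\ge2$. Every direction which is not free contributes a non-spinor curve to both links. So each link has at most $r$ spinor curves.

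Let $k$ even and $l$ odd vertices meet $S$, and let $\delta\le2$ of them be double. Then $k,l\le r$, and $k,l\le r-1$ if $\delta=2$. Call two vertices neighbours if they differ by one sign change. Two even vertices have exactly two common neighbours. Suppose the $j$th of our odd vertices has $m_j$ neighbours among our even ones. Then $\sum\binom{m_j}2\le k(k-1)$. Since $2m\le\binom m2+3$ for all integers $m$, we get
\[
\textstyle\sum m_j\le\tfrac12\bigl(k(k-1)+3l\bigr).
\]
This is at most $r(r+2)/2$, and less than $r^2/2$ if $\delta=2$.

Each pair of neighbours is a cell for exactly one direction. So for some free $d$, the number $m$ of cells with both vertices meeting $S$ satisfies $m\le(r+2)/2$, and $m<r/2$ if $\delta=2$. Thus $\kappa=m+\delta$ is at most $5$, and at most $4$ if $r\le5$.

If there is no vertical curve, $\sum_c\xi(c)=5\kappa\le25$. If there is one, $r\le5$ and $\sum_c\xi(c)\le2r+4\kappa\le26$. At least $14$ cells have no double vertex, so one of them has $\xi(c)\le1$.
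\end{proof}

\section{Genus $2$ pencils and a Campedelli model}\label{sPencil}

We now drop the standing assumptions on $K$ and $n$. Part (1) of the next lemma is a special case of Horikawa's theory \cite{Hor}.

\begin{lem}\label{lFive}
Let $f\colon X\to\PP^1$ be a genus $2$ fibration with fibre $F$ on a numerical Godeaux surface. Assume that all components of fibres have positive degree.
\begin{itemize}
\item[(1)] There are exactly five reducible fibres $E_i+E_i'$. In a suitable frame, $F\equiv2K+2e_0$, $E_i\equiv K+e_0+e_i$ and $E_i'\equiv K+e_0-e_i$.
\item[(2)] Given $E_1$, the other components can be named so that $K+E_i-E_k$ is not effective for $i<k$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The bundle $f_*\ko(K)$ has rank $2$ and no cohomology, so it is $\ko(-1)^{2}$. The bundle $f_*\ko(2K)$ has rank $3$, $h^0=2$ and $h^1=0$, so it has degree $-1$. Thus the determinant of $\operatorname{Sym}^2f_*\ko(K)\to f_*\ko(2K)$ is a section of $\ko(5)$. It vanishes exactly where two nonzero sections of $\omega_F$ have product zero.

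A reducible fibre is $E+E'$ with $E^2=E'^2=-E\cdot E'\in\{-1,-3\}$. The sections of $\omega_F$ vanishing on $E'$ are those of $\omega_E$. So the determinant vanishes exactly at the fibres with $E\cdot E'=1$. At such a fibre $t=0$, take a local basis $\omega_1,\omega_2$ of $f_*\ko(K)$ vanishing on $E'$ and $E$ respectively. As $\omega_E$ and $\omega_{E'}$ are trivial, $\omega_1\omega_2=t\eta$ with $\eta\ne0$ at the node. So $\omega_1^2,\omega_2^2,\eta$ is a local basis of $f_*\ko(2K)$, and the zero is simple.

This gives five fibres, whose roots have the stated form in a frame with $F\equiv 2K+2e_0$. A further fibre component would have square $-3$ and class $K+e_0+ae_6+be_7$. This requires integers with $a^2+b^2=3$, which do not exist.

(2) Each component $E$ lies in exactly one member $\varphi(E)$ of the pencil $|K+F|$, and $\varphi(E_i)\ne\varphi(E_i')$ since $p_g=0$. The bundle $K+E_i-E_k$ is effective if and only if $\varphi(E_i')=\varphi(E_k)$. Order the members totally, with $\varphi(E_1')$ smallest. Name the components so that $\varphi(E_i')<\varphi(E_i)$ and $\varphi(E_1')\le\dots\le\varphi(E_5')$.
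\end{proof}

\begin{prop}\label{pPencil}
If $K$ is ample, $n\ge3$ and $X$ has a genus $2$ pencil, the frame of Lemma \ref{lFive} is good.
\end{prop}

\begin{proof}
A curve having intersection $1$ with $F$ is smooth and rational. So $S$ contains no root with $e_0$-coefficient $\frac12$. By Lemma \ref{lFive} it contains neither $e_0\pm e_6$ nor $e_0\pm e_7$.

The long $D_{ab}$ other than $D_{0,10}$ have arithmetic genus $2$ and intersection $1$ with $F$. An effective one would be the sum of a section of square $-3$ and a fibre component. Its square would be at most $-2$, whereas it is $0$.

Put $Z_0=0$, $Z_{2+i}=E_i+\tau-K$ and $Z_{10}=F+2\tau-2K$. The remaining $D_{ab}$ between different blocks are $E_i+\tau$, $E_i'+\tau$ and $F+2\tau$. None is effective, since an effective divisor in one of these numerical classes is a fibre component or a fibre. By Lemma \ref{lFive}(2) the inner block has no active cycle. Finally, choose $Z_1,Z_2,Z_8,Z_9$ so that $D_{12}$ and $D_{89}$ are not effective.
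\end{proof}

For $n=2$ we use a double cover of $\PP^1\times\PP^1$ as in \cite{Reid91} and \cite[Sect.\ 6]{BBS}. Double planes of this kind with torsion $\ZZ/2$ are due to Werner \cite{Wer}. We need to control the fibres, so we give an explicit one. In affine coordinates $(t,x)$ put
\begin{align*}
q&=x^2+tx+t^2-1,\qquad h=t^4-2t^3-2t^2+3t+1,\\
g&=(2-t)q^2+\bigl((t-2)x-t^2+2t+1\bigr)hq+h^2\\
&=(2-t)x^4+(t^5-4t^4+2t^3+5t^2-t-2)x^3\\
&\qquad+(t^4-5t^3+4t^2+5t-3)x^2-2(t^2-t-1)x+2-t^2.
\end{align*}
The curves $q=0$ and $g=0$ have bidegrees $(2,2)$ and $(4,5)$, where a fibre $t=\text{const}$ has bidegree $(0,1)$.

The polynomial $h$ is irreducible modulo $2$. So $q=h=0$ consists of eight points, two on each of four fibres, and $q,h$ are local coordinates at each. There the two curves have multiplicities $1$ and $2$. At $p=(\infty,0)$ they have multiplicities $0$ and $3$, and the tangent cone is $x^3+x^2s-s^3$ with $s=1/t$. At $p'=(\infty,\infty)$ the first curve has a node and the second is smooth.

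Blow up these ten points. Let $\Pi$ be the sum of the exceptional curves, and $\Pi'$ the one over $p'$. Let $\hat N$, $\hat\Gamma$ be the strict transforms of the two curves. Let $\hat F_1,\dots,\hat F_5$ be those of the fibres $t=\infty$ and $h=0$, in this order.

\begin{lem}\label{lSmooth}
The curves $\hat N,\hat\Gamma,\hat F_1,\dots,\hat F_5$ are irreducible, smooth and pairwise disjoint.
\end{lem}

\begin{proof}
All mutual intersection numbers are $0$, and only $\hat\Gamma$ needs an argument. Modulo $3$, the values $t=0,1,2$ give
\[
g=-(x^4-x^3+x+1),\qquad x^4+x^3-x^2-x+1,\qquad -x^2+x+1.
\]
None of these has a root in $\FF_3$, and the first is irreducible. Since $2-t$ and $2-t^2$ are coprime, $g$ is irreducible over $\QQ$. It is irreducible over $\mathbb C$ because $p'$ is a smooth rational point.

The curve $\hat\Gamma$ has arithmetic genus $12-8-3=1$. A singular point would be unique, hence rational, so it would not lie over $h=0$. It would therefore reduce to a singular $\FF_3$-point of the blow-up of $g=0$ at $p$. There is none over $t=\infty$, because modulo $3$ the cone at $p$ is separable and $p'$ is smooth. The only other $\FF_3$-point is $(2,\infty)$. It is smooth, since $2-t$ has a simple zero there.
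\end{proof}

The sum of these seven curves is $2L$ with $L=(3,6)-2\Pi$. Form the double cover branched along it, and contract the five $(-1)$-curves over the $\hat F_i$. Call the result $X_0$, and the covering involution $\iota$. Let $N,\Gamma,E_1,E_1'$ be the reduced curves on $X_0$ over $\hat N,\hat\Gamma,p,p'$. The coordinate $t$ gives a genus $2$ fibration with fibre $F$.

\begin{lem}\label{lExample}
The surface $X_0$ is a numerical Godeaux surface with $T=\ZZ/2$, and Lemma \ref{lFive} applies to it. Its only curve of degree $0$ is $N$. Moreover
\[
N+E_1'\sim K+\tau,\qquad N+\Gamma\sim3K-F.
\]
\end{lem}

\begin{proof}
The canonical class of the cover is the pull-back of $H=(1,4)-\Pi$. This has no sections, because a member would contain all five $\hat F_i$. The formulas in \cite[V.22]{BHPV} give $p_g=0$, $\chi(\ko)=1$ and $K^2=-4+5=1$ on $X_0$. Each of the five special fibres consists of two integral curves of degree $1$. The other fibres have no component of degree $\le 0$, since $H\cdot(0,1)=1$.

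From the identities
\[
\textstyle2H=\hat N+2\Pi'+\hat F_1+\sum\hat F_i,\qquad3H-L=(0,1)+\sum\hat F_i
\]
we get $2K\sim2(N+E_1')$ and $N+\Gamma\sim3K-F$. Since $K\cdot N=0$ and $K\cdot E_1'=1$, the class $K$ is nef. So $X_0$ is a numerical Godeaux surface, and $\tau=N+E_1'-K$ has order $2$. A curve of degree $0$ is horizontal, so it meets $N+\Gamma$ negatively. As $K\cdot\Gamma=1$, it is $N$.

Suppose $\tau=2\theta$ with $\theta\in T$. Then $|2K+\tau|$ is spanned by $2C_\theta$ and $2C_{-\theta}$, so it has a fixed component or just one base point. Let $B$ be the curve over the strict transform of $x=0$. From $H=(1,-1)+\sum\hat F_i$ we get $B+E_1\sim K+F$. So $\Gamma+E_1$ and $N+B$ lie in $|2K+\tau|$. They have no common component, and they meet over both points $(\pm\sqrt2,0)$. This is a contradiction. Hence $T=\ZZ/2$.
\end{proof}

Take a frame on $X_0$ as in Lemma \ref{lFive}, so that $N\equiv e_1-e_0$. For $j=6,7$ let $E_j$ be a lift of $K+e_0+e_j$. A divisor supported in fibres has $e_6$- and $e_7$-coefficient $0$. The involution $\iota$ fixes $K,e_0,\dots,e_5$. It acts by $-1$ on the Jacobian of the generic fibre, hence by $-1$ on $e_6,e_7$.

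We say that a component $E$ of a reducible fibre has \emph{type $j$} if the class $K+E-E_j$ has an effective lift $G$. Such a $G$ does not contain $N$, since the rest would be supported in fibres. So $G$ is an integral curve of square $-1$, and it is unique. The component $E_1$ has no type, because $(K+E_1-E_j)\cdot N=-1$.

\begin{lem}\label{lTypes}
Consider the components $E_i,E_i'$ with $2\le i\le5$. For each $j$, those of type $j$ lie in a single fibre. The two components of a fibre cannot both have both types.
\end{lem}

\begin{proof}
Let $E\ne\tilde E$ have type $j$, with curves $G,\tilde G$. The divisor $D=G+\iota\tilde G$ is horizontal and not $\iota$-invariant, and $D\equiv2K+E+\tilde E-F$. All bicanonical divisors of a genus $2$ curve are invariant. Hence $D\sim2K+E+\tilde E-F+\tau$.

Both eigenspaces of $\iota$ in $H^0(D)$ are nonzero. On the generic fibre, the two eigenspaces of $|2K+\tau|$ are $N+|K|$ and $\{\Gamma\}$. So $D-\Gamma\sim E+\tilde E-E_1'$ is effective. This forces $E+\tilde E$ to be a fibre, and then $D\in|2K+\tau|$.

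Suppose $E_i$ and $E_i'$ both have both types. Write $G_w$ for the curve in the class $K+w$. The pencil $|2K+\tau|$ then contains the two divisors $G_{e_i\pm e_6}+G_{-e_i\mp e_6}$, and a third member has the component $C=G_{-e_i-e_7}$. So the first two cut the same divisor of degree $2$ on $C$. As $C$ misses $G_{-e_i\mp e_6}$, the curves $G_{e_i+e_6}$ and $G_{e_i-e_6}$ share a subscheme of length $2$. But their intersection number is $1$.
\end{proof}

The sequence below is modelled on that of \cite[Prop.\ 5.6]{BBS}.

\begin{prop}\label{pTwo}
The surface $X_0$ carries an exceptional sequence of $11$ line bundles.
\end{prop}

\begin{proof}
Apply Lemma \ref{lTypes}, exchanging $6$ and $7$ if necessary. One of the fibres $2,\dots,5$ then has a component which is not of type $6$, while the other three have no component of type $7$. Give this fibre the number $5$. Keep the others in the order of Lemma \ref{lFive}(2), and renumber the frame accordingly.

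At most one of the classes $K+E_5-E_6$ and $K+E_5'-E_6$ has an effective lift. So we can choose the lift $E_6$ such that neither bundle is effective. Let $M$ be a lift of
\[
K+\tfrac12(e_0+e_1+e_2+e_3+e_4-e_5-e_6+e_7).
\]
We claim that
\begin{gather*}
(0,\ \tau-E_1,\ \tau-E_2,\ \tau-E_3,\ E_4'-E_7,\ \tau-E_4,\ \tau-E_7,\\
-M,\ E_5'-E_6-M,\ \tau-E_5-M,\ \tau-E_6-M)
\end{gather*}
is exceptional. Let $V$ be a member minus a later member. We must show that $V$ is acyclic.

Suppose first that the two members lie in different rows. Then $V$ and $K-V$ have classes of the form
\begin{equation}\label{eSection}
\textstyle dK+(d-\frac12)e_0+\frac12\sum_{i\ge1}\pm e_i .
\end{equation}
Such a class has square $d-2$, Euler characteristic $0$, and intersection $1$ with $F$. An effective divisor in it would be a section $\Sigma$ plus fibre components. Then $\Sigma$ has the same $e_6$- and $e_7$-coefficients, and $\Sigma\cdot E_i\in\{0,1\}$ for $i\le5$. So $\Sigma$ is again of the form \eqref{eSection}. Adjunction gives $K\cdot\Sigma=0$, so $\Sigma=N$. This is impossible since $N\cdot F=2$.

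Within a row there are three kinds of differences, all with $\chi(V)=0$.

(a) $V=E_i+\tau$ with $1\le i\le7$, or $V=F-E_i+\tau$ with $4\le i\le7$. Here $V\cdot F=0$ and $V$ is not a fibre component, so it is not effective. The class $K-V$ has degree $0$ and is not a multiple of $N$.

(b) $V=E_k-E_i$ with $i<k$ both in $\{1,2,3,4,7\}$ or both in $\{5,6\}$; or $V=E_7-E_4'$; or $V=E_6-E_5'$. Here $V$ has degree $0$ and is not a multiple of $N$. The bundle $K-V$ is not effective, by Lemma \ref{lFive}(2) and our choices. When $E_7$ occurs, no lift of $K-V$ is effective, so $V+\tau$ is acyclic too.

(c) $V=E_7-E_4'-E_i+\tau$ with $i\le3$. By (b), $V+E_i$ is acyclic. Its restriction to $E_i$ equals that of $E_7+\tau$. This restriction is acyclic because $E_7+\tau$ and $E_7-E_i+\tau$ are. Hence $V$ is acyclic.
\end{proof}

\section{The exceptional sequence of length $11$}\label{sMain}

\begin{thm}\label{tMain}
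Let $X$ be a numerical Godeaux surface with torsion group $\ZZ/n$. Assume that either
\begin{itemize}
\item[(1)] $n\ge3$ and $K_X$ is ample, or
\item[(2)] $n=2$ and $X$ lies in a suitable dense Zariski open subset of its moduli space.
\end{itemize}
Then there is a semi-orthogonal decomposition
\[
\Db(X)=\langle\mathcal A,\mathcal L_1,\dots,\mathcal L_{11}\rangle,
\]
where the $\mathcal L_i$ form an exceptional sequence of line bundles. We have $\mathrm{HH}_\bullet(\mathcal A)=0$ and $\mathrm K_0(\mathcal A)\simeq\ZZ/n\oplus A_0(X)$. In particular $\mathcal A\ne0$.
\end{thm}

\begin{proof}
(1) If $X$ has a genus $2$ pencil, Proposition \ref{pPencil} gives a good frame. Otherwise Proposition \ref{pSparse} gives one, or Propositions \ref{pAdmissible} and \ref{pExists} do. Proposition \ref{pCriterion} then yields the sequence.

(2) In a smooth family of surfaces with $p_g=q=0$, line bundles on a fibre extend locally in the \'etale or analytic topology, and acyclicity is an open condition. So the existence of the sequence is an open condition on the base. By Proposition \ref{pTwo} it holds on all small deformations of $X_0$. The moduli space for $n=2$ is irreducible \cite{DR}, so it is dominated by an irreducible algebraic family, and this family contains small deformations of $X_0$. Hence the sequence exists on a dense Zariski open subset.

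The assertions on $\mathcal A$ follow from Proposition \ref{pK}.
\end{proof}

\end{document}
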